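\documentclass[twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Shape-independent binding of hidden-charm and hidden-bottom baryo-quarkonia from $J/\psi$-nucleon scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive optimal lower bounds on the $S$-wave binding energies of baryo-quarkonia without choosing a nucleon density.
At leading order in the QCD multipole expansion, each quarkonium-nucleon potential is a multiple of the $J/\psi$-$N$ one.
We prove that, among all monotonic attractive potentials with a given scattering length and effective range and no bound state, the square well binds least when the strength is increased by any factor. Among positive superpositions of Gaussians, the single Gaussian binds least.
With the central lattice QCD values of the $J/\psi$-$N$ parameters, $\psi(2S)$-$N$ states with $J^P=\frac12^-$ and $\frac32^-$ must exist if the polarizability ratio $\alpha(2S)/\alpha(1S)$ exceeds 3.42 and 4.20, respectively. Dropping monotonicity raises these numbers by less than 1\%.
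A dipole sum rule, evaluated in a potential model, puts the ratio above both thresholds with no pentaquark mass as input.
We also find that the Coulombic ratio $502/7$ is incompatible with the $P_{\rm c}(4380)$ being the lowest $\psi(2S)$-$N$ level, and that a $2S$ or $1P$ bottomonium binds whenever its polarizability exceeds 3.7 times that of the $J/\psi$.
\end{abstract}

\maketitle

\section{Introduction}
In 2015, LHCb found two structures in the $J/\psi p$ spectrum of $\Lambda_{\rm b}$ decays, the $P_{\rm c}(4380)$ and the $P_{\rm c}(4450)$ \cite{LHCb15}. A larger sample later split the second into the $P_{\rm c}(4440)$ and $P_{\rm c}(4457)$ and revealed the $P_{\rm c}(4312)$ \cite{LHCb19}.

These states have been described as: I) Meson-baryon molecules \cite{Guo}; II) Diquark-diquark-antiquark systems \cite{Maiani}; III) Levels of Born-Oppenheimer potentials \cite{Alasiri}; IV) Baryo-quarkonia, in which a small $Q\bar Q$ pair is held inside a light baryon by its chromo-electric polarizability \cite{DV,EPP,PPS,FSAB,EPP19}. This paper concerns the last picture.

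Ferretti, Santopinto, Anwar and Bedolla \cite{FSAB} computed the hidden-charm and hidden-bottom spectra in a square well of the size of the baryon. They identified the $P_{\rm c}(4380)$ and $P_{\rm c}(4450)$ with $\psi(2S)$-$N$ and $\chi_{\rm c2}$-$N$ levels.
Other authors have used soliton densities \cite{EPP,PPS,EPP19} or smeared gravitational form factors \cite{Ejima}.
Polyakov and Schweitzer \cite{PS} rescaled a fit to the lattice $J/\psi$-$N$ potential at $m_\pi=875$ MeV, and found that the $\psi(2S)$ binds for $\alpha(2S)/\alpha(1S)>5.0\pm0.5$.
Most recently, Alharazin, Panteleeva and Perevalova \cite{APP} used dispersive form factors, fitting $\alpha(2S)$ to the pentaquark masses and $\alpha(1S)$ to the lattice scattering length.
Each of these results holds for one shape or one family of shapes. The choice matters: the values of $\alpha(2S)$ that Refs. \cite{PS} and \cite{APP} need for essentially the same mass differ by a factor 2.2.

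Here we keep the rescaling idea of Ref. \cite{PS} and remove the choice of shape. The inputs are two observables, the $J/\psi$-$N$ scattering length and effective range, which are known from lattice QCD at $m_\pi=146$ MeV \cite{HAL}. We determine the smallest binding energy compatible with them, and then apply the result to the charm and bottom sectors.

Blatt and Jackson \cite{BJ} related these two observables to the well depth for several particular shapes. Bounds on the critical strength of a known potential \cite{Brau}, and comparison theorems for two known potentials that cross \cite{Hall}, are also available. To our knowledge, the extremal problem at fixed scattering parameters has not been solved before. Our proof borrows the sign-change method of the theory of moments \cite{Karlin}.

\section{Baryo-quarkonium Hamiltonian and scattering parameters}
At leading order in the multipole expansion, a quarkonium $\mathcal Q$ of polarizability $\alpha_{\mathcal Q}$ feels the central potential $-\alpha_{\mathcal Q}W(r)$, where $W$ depends on the nucleon only \cite{DV,EPP}. Thus
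\begin{equation}
H=M_{\mathcal Q}+M_N+\frac{p^2}{2\mu_{\mathcal Q}}-\alpha_{\mathcal Q}W(r),
\label{H}
\end{equation}
with $\mu_{\mathcal Q}$ the reduced mass. This single-channel Hamiltonian is the physical assumption of the paper.

Let the label $\psi$ denote the $J/\psi$, and put $U=2\mu_\psi\alpha_\psi W$. An $S$-wave level with binding energy $B=\kappa^2/2\mu_{\mathcal Q}$ obeys
\begin{equation}
-v''-gUv=-\kappa^2v,\quad g=\frac{\mu_{\mathcal Q}}{\mu_\psi}\lambda,\quad \lambda=\frac{\alpha_{\mathcal Q}}{\alpha_\psi}.
\label{radial}
\end{equation}
The ground state reaches the binding momentum $\kappa$ at $g=g_\kappa[U]$, where
\begin{equation}
\frac1{g_\kappa[U]}=\sup_{v(0)=0}\frac{\int Uv^2\,dr}{\int(v'^2+\kappa^2v^2)\,dr}.
\label{gk}
\end{equation}
This is the largest eigenvalue of the Birman-Schwinger operator \cite{BS}, and it is simple. Binding starts at $g_0$. Integrals without limits run over $(0,\infty)$.

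The lattice $J/\psi$-$N$ potential is attractive everywhere and does not bind \cite{HAL}. Accordingly, we call $U$ \emph{subcritical} if $U\ge0$, $0<\int(r+r^4)U\,dr<\infty$ and $g_0[U]>1$.
We use the convention $k\cot\delta=1/a+r_{\rm e}k^2/2+\dots$, in which $a>0$.

The zero-energy solution, $u''=-Uu$ with $u\to r+a$, satisfies
\begin{equation}
u(r)=r+\int\min(1,r/r')\,d\nu(r'),\quad d\nu=rUu\,dr .
\label{LS}
\end{equation}
It follows that $\int d\nu=a$, that $r\le u\le r+a$, and that $u/r$ is nonincreasing.
Inserting Eq. (\ref{LS}) into Bethe's formula \cite{Bethe} gives
\begin{align}
\rho\equiv\frac{a^2r_{\rm e}}2&=\int[(r+a)^2-u^2]\,dr\nonumber\\
&=\frac13\int r^2d\nu+\frac12\iint D\,d\nu\,d\nu' ,
\label{rho}
\end{align}
where $D=r_>+r_<^2/3r_>$ is the angular average of $|{\bf r}-{\bf r}'|$.

We also define
\begin{equation}
A=\int r^2U\,dr<a,\qquad s^2=\frac1A\int r^4U\,dr .
\label{moments}
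\end{equation}
Since $u/r$ is nonincreasing, $\int r^2d\nu\le as^2$. The Schwarz inequality then bounds the double integral in Eq. (\ref{rho}) by $\sqrt2a^2s$, so that
\begin{equation}
r_{\rm e}\le\frac{2s^2}{3a}+\sqrt2\,s .
\label{radius}
\end{equation}

\section{The least binding potential}
In this section, we first prove the main inequality and then two companion results.

\subsection{Fixed scattering length and effective range}
\label{main}
Consider the superpositions
\begin{equation}
U(r)=\int w_b(r)\,d\sigma(b),\quad w_b(r)=w(r/b),\quad d\sigma\ge0,
\label{mix}
\end{equation}
for one of two profiles $w$.

Class M has $w(x)=\theta(1-x)$. Taking $d\sigma=-dU$ shows that it contains every nonincreasing $U$ that vanishes at infinity.

Class G has $w(x)=e^{-x^2}$ and is contained in M. It includes the three-Gaussian lattice fits of Ref. \cite{HAL}, Yukawa and exponential wells, and the densities of all form factors $(1+q^2/m^2)^{-n}$ with $n\geq1$.

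In either class, a \emph{pure well} is $U=c\,b^{-2}w_b$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $U$ be a subcritical member of class M or G. That class contains exactly one subcritical pure well $U_*$ with the same $a$ and $r_{\rm e}$, and}
\begin{equation}
g_\kappa[U]\le g_\kappa[U_*]\qquad\mbox{\emph{for all} }\kappa\ge0 .
\label{T1}
\end{equation}

In other words, $gU$ binds at least as deeply as $gU_*$ for every $g$. The bound is optimal, because $U_*$ is itself an allowed potential. The proof has five steps.

\emph{1. Variation of $a$ and $\rho$.} In the first four steps all potentials are bounded and fall at least as fast as a Gaussian.
Normalize the scattering solution as $u_k\to k^{-1}\sin kr+K\cos kr$, where $K=k^{-1}\tan\delta=a-\rho k^2+\dots$, and write $u_k=u\,(1-k^2h+\dots)$. The radial equation gives
\begin{equation}
h'(r)=\frac1{u^2}\int_0^ru^2\,dr'>0 .
\label{h}
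\end{equation}
For two potentials, the Wronskian identity reads $K_1-K_2=\int(U_1-U_2)u_{1k}u_{2k}\,dr$. Its expansion in $k^2$ is
\begin{align}
a_1-a_2&=\int(U_1-U_2)u_1u_2\,dr,\nonumber\\
\rho_1-\rho_2&=\int(U_1-U_2)u_1u_2(h_1+h_2)\,dr .
\label{two}
\end{align}
In particular, $\delta a=\int\delta U\,u^2dr$ and $\delta\rho=2\int\delta U\,u^2h\,dr$.

\emph{2. The pure well.} The Born series for $a/b$ has positive terms, and $a/b$ grows from 0 to $\infty$ as $c$ runs over the subcritical interval.
Take two pure wells with equal $a$ and $b_1<b_2$, so that $c_1>c_2$. They must cross, and they can do so only at one radius $r_0$, inside which $U_1>U_2$.
In Eq. (\ref{two}) we may subtract from $h_1+h_2$ its value at $r_0$. The integrand is then nonpositive, and $\rho_1<\rho_2$.

Hence $r_{\rm e}/a$, which depends on $c$ alone, is continuous and strictly decreasing. It diverges as $c\to0$ by Eq. (\ref{rho}), and vanishes as $a/b\to\infty$ by Eq. (\ref{radius}). Thus $U_*$ exists, is unique, and depends continuously on $(a,r_{\rm e})$.

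\emph{3. A convexity property.} Let $U$ be nonincreasing and subcritical. Fix $\kappa>0$, let $v>0$ be the ground state at $g=g_\kappa>1$, and put $f=v/u$. We claim that $f^2$ is a strictly convex function of $h$.

The Wronskian $Y=vu'-v'u=-u^2f'$ vanishes at 0 and at $\infty$, and
\begin{equation}
Y'=qfu^2,\qquad q=(g-1)U-\kappa^2 .
\end{equation}
The function $q$ is nonincreasing and is negative at large $r$. It must be positive at small $r$, or $Y$ could not return to zero. So $Y$ first rises and then falls, which gives $Y>0$ and $f'<0$. By Eq. (\ref{h}),
\begin{equation}
m\equiv-\frac{df}{dh}=\frac{\int_0^rqfu^2dr'}{\int_0^ru^2dr'}>0,\quad m'=\frac{u^2(qf-m)}{\int_0^ru^2dr'} .
\end{equation}
If $q(r)\le0$, then $qf<m$ at $r$. If $q(r)>0$, then $qf$ is strictly decreasing on $(0,r]$, so it again lies below its average $m$. Hence $m'<0$.
As a function of $h$, $f$ is therefore positive and strictly convex, and so is $f^2$.

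\emph{4. A minimizer is pure.} Restrict $\sigma$ to a compact interval $[b_-,b_+]$ with $b_->0$, and minimize $1/g_\kappa$ over the subcritical potentials with given $a$ and $\rho$.

The minimum is attained. Indeed, $A<a$ bounds the total weight of $\sigma$, so a minimizing sequence has a weakly convergent subsequence, along which the potentials converge almost everywhere.
The functions $u$ are concave and lie between $r$ and $r+a$, so they converge along a further subsequence.
By dominated convergence, Eqs. (\ref{LS}) and (\ref{rho}) hold in the limit. The limit potential has a nodeless $u$ with the same $a$ and $\rho$, and is thus subcritical.
Finally, $v^2\le r\int v'^2dr$ shows that $1/g_\kappa$ changes by at most $\int r|\delta U|dr$, so it is continuous.

Suppose that the minimizing $\sigma$ is not concentrated at one point. Choose a value $b$ that carries no weight and has weight on both sides, and split Eq. (\ref{mix}) as $U=U_<+U_>$.
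For a function $X\ge0$, let $n_X=\int Xu^2dr$ and $\bar h_X=n_X^{-1}\int Xu^2h\,dr$.
When $b'<b''$, the ratio $w_{b'}/w_{b''}$ is nonincreasing and not constant on the support of $w_{b''}$. Since $h$ increases,
\begin{equation}
\bar h_{U_<}<\bar h_{w_b}<\bar h_{U_>} .
\label{order}
\end{equation}
So $\bar h_{w_b}=\tau\bar h_{U_<}+(1-\tau)\bar h_{U_>}$ with $0<\tau<1$. By step 1, the variation
\begin{equation}
\delta U=\frac{w_b}{n_{w_b}}-\tau\frac{U_<}{n_{U_<}}-(1-\tau)\frac{U_>}{n_{U_>}}
\end{equation}
has $\delta a=\delta\rho=0$.

Equation (\ref{order}) also shows that the Jacobian of $(a,\rho)$ with respect to the coefficients of $U_<$ and $U_>$ is nonzero. The implicit function theorem then gives a curve $U+\epsilon\,\delta U+O(\epsilon^2)$ on which $a$ and $\rho$ are exactly constant. For small $\epsilon>0$ this curve stays in the allowed set.

The set where $\delta U>0$ is a bounded interval. In class M, this is because $\delta U$ is nondecreasing for $r<b$ and nonpositive for $r>b$. In class G, $\delta U/w_b$ is a concave function of $r^2$ that tends to $-\infty$. The interval is not empty, since $\delta U\not\equiv0$ and $\delta a=0$.

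Let $L(h)$ be the linear function equal to $f^2$ at the two ends of this interval. By step 3, $f^2-L$ is negative inside the interval and positive outside. Using $\delta a=\delta\rho=0$, we get
\begin{equation}
\int\delta U\,v^2dr=\int\delta U\,u^2[f^2-L(h)]\,dr<0 .
\end{equation}
By first-order perturbation theory, $1/g_\kappa$ decreases along the curve. This contradicts minimality, so the minimizer is $U_*$.

\emph{5. Removing the restrictions.} For a general $\sigma$, let $U_n$ be the part of $U$ with $1/n\le b\le n$. The $U_n$ increase to $U$. By monotone convergence in the Born series and in Eq. (\ref{rho}), $a_n\to a$ and $\rho_n\to\rho$. Therefore
\begin{equation}
g_\kappa[U]\le g_\kappa[U_n]\le g_\kappa[U_{n*}]\to g_\kappa[U_*] .
\end{equation}
The case $\kappa=0$ follows by letting $\kappa\to0$. This completes the proof.

\subsection{Potentials that are not monotonic}
A square well of radius $R$ and depth $U_*=x^2/R^2$, with $x<\pi/2$, has
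\begin{equation}
t\equiv\frac aR=\frac{\tan x}x-1,\qquad\frac{r_{\rm e}}R=1+\frac1{x^2t}-\frac1{3t^2}.
\label{sq}
\end{equation}

\noindent\textbf{Theorem 2.} \emph{Let $U$ be any subcritical potential, and fix $x$ and $t$ from its $a$ and $r_{\rm e}$ by Eq. (\ref{sq}). Then}
\begin{equation}
g_0[U]\le1+\frac{2t}{\tan^2x-3t}.
\label{T2}
\end{equation}

To prove this, use $v=u-r$ in Eq. (\ref{gk}), and put $I=\int v'^2dr$. Integration by parts gives $\int Uuv\,dr=I$ and $\int Uu^2dr=a+I$. The Schwarz inequality yields $\int Uv^2dr\ge I^2/(a+I)$, whence $g_0\le1+a/I$.

Now compare with the square well, and write $u=u_*+d$ and $k=x/R$. Since $\rho=\rho_*$, we may add $k^2(\rho-\rho_*)$ to $I-I_*$. The terms linear in $d$ then cancel inside the well, leaving
\begin{align}
I-I_*={}&\int_0^R(d'^2-k^2d^2)\,dr\nonumber\\
&+\int_R^\infty[d'^2-k^2d\,(u+u_*)]\,dr .
\end{align}
The first integral is nonnegative because $d(0)=0$ and $kR<\pi/2$. The second is nonnegative because $d=u-r-a\le0$ for $r>R$.
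Hence $I\ge I_*=R(\tan^2x-3t)/2$, which proves Eq. (\ref{T2}).

\subsection{Fixed volume integral and radius}
The inputs of Ref. \cite{FSAB} are a volume integral and a radius. There is an optimal bound in these terms as well.

\medskip\noindent\textbf{Theorem 3.} \emph{In class M or G, let $U_*$ be instead the pure well with the same $A$ and $s$ as $U$. Then Eq. (\ref{T1}) holds, whether or not $U$ is subcritical.}
\medskip

Let $v_*$ be the ground state of $g_\kappa[U_*]U_*$. Repeat step 3 with $u=r$, $h=r^2/6$ and $q=g_\kappa[U_*]U_*-\kappa^2$. This shows that $(v_*/r)^2=F(r^2)$ with $F$ convex. Now
\begin{equation}
\int Uv_*^2\,dr=A\int dP(b)\,\frac{\int x^2w(x)F(b^2x^2)\,dx}{\int x^2w(x)\,dx},
\end{equation}
where $dP\propto b^3d\sigma$ is a probability measure. The integrand is convex in $b^2$, and $s$ fixes the mean of $b^2$. Jensen's inequality gives $\int Uv_*^2dr\ge\int U_*v_*^2dr$, and the claim follows from Eq. (\ref{gk}).

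\section{Lattice input and chromo-electric polarizabilities}
All numbers below come from the closed formulas of this section and from central values of the inputs. We use physical hadron masses, with $M_N=938.3$ MeV.

\subsection{Pure wells from the lattice scattering parameters}
Table \ref{tab:in} lists the results of Ref. \cite{HAL} and the corresponding solutions of Eq. (\ref{sq}). For the square well,
\begin{equation}
g_\kappa[U_*]=\frac{z^2+\kappa^2R^2}{x^2},\qquad z\cot z=-\kappa R,
\label{gM}
\end{equation}
with $\pi/2\le z<\pi$. The thresholds are $g_0=4.36$ for $J=\frac32$ and $3.55$ for $J=\frac12$. Without monotonicity, Eq. (\ref{T2}) gives 4.40 and 3.58. Theorem 2 is thus within 1\% of optimal.

\begin{table}[htbp]
\centering
\begin{tabular}{ccccccc}
\hline\hline
$J$ & $a$ [fm] & $r_{\rm e}$ [fm] & $x^2$ & $R$ [fm] & $c$ & $b$ [fm]\\
\hline
$3/2$ & 0.30(2) & 3.25(12) & 0.566 & 1.229 & $>0.65$ & $<0.80$\\
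$1/2$ & 0.38(4) & 2.66(21) & 0.695 & 1.183 & $>0.79$ & $<0.78$\\
\hline\hline
\end{tabular}
\caption{$J/\psi$-$N$ scattering parameters with statistical errors \cite{HAL}, and the square and Gaussian wells that reproduce their central values.}
\label{tab:in}
\end{table}

For the Gaussian, set $b=1$. The Born series is $a=\sum_na_nc^n$, with
\begin{equation}
a_1=\frac{\sqrt\pi}4,\quad a_2=\frac{\sqrt\pi}{8\sqrt2},\quad a_3=\frac{\pi^{3/2}}{96}.
\end{equation}
The $a_n$ are moments of a positive operator of norm $1/2.684$, the inverse of the critical strength \cite{BJ,Jes}. Thus $a_3/a_2\le a_{n+1}/a_n\le1/2.684$ for $n\ge3$. Summing the two geometric series gives $a=0.3752$ at $c=0.65$ and $a=0.4883$ at $c=0.79$, to within $10^{-4}$.

Because $u/r$ is nonincreasing, Eq. (\ref{LS}) implies $u\ge r+a\,{\rm erf}\,r$. Since ${\rm erf}\,r=(2r/\sqrt\pi)\int_0^1e^{-\xi^2r^2}d\xi$, the measure $\nu$ dominates a superposition of three-dimensional Gaussians $e^{-r^2/\beta}$ with $\frac12\le\beta\le1$. Its total weight and its first moment in $\beta$ are
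\begin{equation}
n_0=c\Big(\frac{\sqrt\pi}4+\frac a{2\sqrt2}\Big),\quad n_1=c\Big(\frac{\sqrt\pi}4+\frac{5a}{12\sqrt2}\Big).
\end{equation}
The mean of $D$ over two such Gaussians is $2\sqrt{(\beta+\beta')/\pi}$. Bounding the square root by its chord on $[1,2]$, we obtain from Eq. (\ref{rho})
\begin{equation}
\rho\ge\frac{n_1}2+\frac{(2-\sqrt2)n_0^2+2(\sqrt2-1)n_0n_1}{\sqrt\pi}.
\end{equation}
This gives $r_{\rm e}/a>10.9$ at $c=0.65$ and $r_{\rm e}/a>7.1$ at $c=0.79$. The lattice ratios, 10.83 and 7.00, are smaller. Step 2 then yields the limits on $c$ and $b$ in Table \ref{tab:in}.

To bound $g_\kappa$, we use the Birman-Schwinger form $1/g_\kappa\ge\langle U\eta|(\kappa^2-\nabla^2)^{-1}|U\eta\rangle/\langle\eta|U|\eta\rangle$ with $U\eta\propto e^{-r^2/\gamma b^2}$. The integrals are Gaussian, and
\begin{equation}
g_\kappa[U_*]\le\frac{2\sqrt2}{c\,\gamma(2-\gamma)^{3/2}\,[1-\sqrt\pi\,\zeta e^{\zeta^2}{\rm erfc}\,\zeta]},
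\label{gG}
\end{equation}
where $\zeta=\kappa b\sqrt{\gamma/2}$ and $0<\gamma<2$. We choose $\gamma=4/(5+2\kappa b)$. At $\kappa=0$ this gives $cg_0\le2.690$, close to the exact 2.684.
The exact $cg_\kappa$ increases with $\kappa b$, so the bound remains valid when the limits of Table \ref{tab:in} are inserted.

\subsection{A lower bound on $\alpha(2S)/\alpha(1S)$}
\label{sumrule}
The polarizability of an $S$-wave state is \cite{Peskin,Sya}
\begin{equation}
\alpha(nS)=C\,\langle n|r_i(H_8-E_n)^{-1}r_i|n\rangle ,
\end{equation}
with $C$ independent of $n$. Here $H_8=H_1+\Delta(r)$ governs the intermediate $P$ waves, $H_1=p^2/m_{\rm c}+V(r)$ is the charmonium Hamiltonian, and $H_8>E_2$ is assumed.

We apply two estimates familiar from atomic polarizabilities. If the lowest intermediate level lies $\Delta_1$ above the $J/\psi$, then $\alpha(1S)\le C\langle r^2\rangle_1/\Delta_1$.
For the $2S$ state, the Schwarz inequality gives $\alpha(2S)\ge C\langle r^2\rangle_2^2/\langle2|r_i(H_8-E_2)r_i|2\rangle$.
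With the dipole sum rule $\langle n|r_i(H_1-E_n)r_i|n\rangle=3/m_{\rm c}$, these combine into
\begin{equation}
\frac{\alpha(2S)}{\alpha(1S)}\ge\frac{\langle r^2\rangle_2}{\langle r^2\rangle_1}\,
\frac{\Delta_1}{\bar\Delta+3/(m_{\rm c}\langle r^2\rangle_2)},
\label{ratio}
\end{equation}
where $\bar\Delta=\langle r^2\Delta\rangle_2/\langle r^2\rangle_2$.

Evaluating Eq. (\ref{ratio}) requires a model of charmonium. The Buchm\"uller-Tye potential \cite{BT} has $m_{\rm c}=1.48$ GeV, rms radii of 0.42 and 0.85 fm, and a $1P$-$1S$ splitting of 0.42 GeV. For a constant gap $\Delta$,
\begin{equation}
\frac{\alpha(2S)}{\alpha(1S)}\ge4.1\,\frac{\Delta+0.42\ {\rm GeV}}{\Delta+0.11\ {\rm GeV}} .
\label{ratio2}
\end{equation}
The right-hand side exceeds 4.1 for every gap, and 4.6 for $\Delta\le2$ GeV. If the lowest intermediate level is placed 0.8 GeV above the $\psi(3770)$, as in the hybrid calculation of Ref. \cite{Sya}, then $\Delta\simeq1.05$ GeV and it exceeds 5.1.

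\section{Baryo-charmonia and the $P_{\rm c}$ pentaquarks}
Table \ref{tab:c} gives $\lambda_*(B)=(\mu_\psi/\mu_{\mathcal Q})\,g_\kappa$, with $g_\kappa$ from Eq. (\ref{gM}) or (\ref{gG}). It can be read in two ways. If $\lambda>\lambda_*(B)$, there is a level bound by more than $B$. If an observed state with binding $B$ is the lowest level, then $\lambda\le\lambda_*(B)$.

For the $\psi(2S)$ we use the $J/\psi$-$N$ channel of the same spin, because the leading hyperfine term is also proportional to $\alpha_{\mathcal Q}$ \cite{EPP19}. For the other quarkonia we use the less attractive channel, $J=\frac32$.

\begin{table}[htbp]
\centering
\begin{tabular}{cccccc}
\hline\hline
Composition & Level at & $J$ & $B$ [MeV] & $\lambda_*$ (M) & $\lambda_*$ (G)\\
\hline
$\psi(2S)\otimes N$ & threshold & $1/2$ & 0 & 3.42 & 3.28\\
$\psi(2S)\otimes N$ & threshold & $3/2$ & 0 & 4.20 & 3.98\\
$\chi_{\rm c0}\otimes N$ & threshold & $3/2$ & 0 & 4.27 & 4.05\\
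\hline
$\chi_{\rm c0}\otimes N$ & $P_{\rm c}(4312)$ & $3/2$ & 41 & 12.3 & 10.1\\
$\chi_{\rm c2}\otimes N$ & $P_{\rm c}(4450)$ & $3/2$ & 45 & 12.7 & 10.3\\
$\psi(2S)\otimes N$ & $P_{\rm c}(4457)$ & $3/2$ & 167 & 26.9 & 19.1\\
$\psi(2S)\otimes N$ & $P_{\rm c}(4440)$ & $1/2$ & 184 & 22.2 & 16.1\\
$\psi(2S)\otimes N$ & $P_{\rm c}(4380)$ & $3/2$ & 244 & 35.2 & 23.8\\
\hline
$\psi(2S)\otimes N$ & $M_\psi+M_N$ & $1/2$ & 589 & 53.9 & 33.6\\
$\psi(2S)\otimes N$ & $M_\psi+M_N$ & $3/2$ & 589 & 70.7 & 42.3\\
\hline\hline
\end{tabular}
\caption{Values of $\alpha_{\mathcal Q}/\alpha_\psi$ that guarantee the binding energy $B$ for every potential in class M or G. Here $J$ labels the $J/\psi$-$N$ input channel. The assignments are those proposed in Refs. \cite{FSAB,EPP19}.}
\label{tab:c}
\end{table}

The first two rows replace the threshold $5.0\pm0.5$ of Ref. \cite{PS} by lower values, which hold for all monotonic shapes and near the physical pion mass. For arbitrary attractive shapes they become 3.44 and 4.23.
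They scale approximately as $(r_{\rm e}/a)^{0.47}$. Shifting $a$ and $r_{\rm e}$ in opposite directions by their full lattice errors raises them by about 11\% and 7\%.

Comparison with Eq. (\ref{ratio2}) shows that, in that model, the $\frac12^-$ level exists for any gap, and the $\frac32^-$ level exists for $\Delta\le2$ GeV. No pentaquark mass, nucleon density or absolute polarizability enters this conclusion.

Reference \cite{FSAB} fixes $\alpha(1S)$ from a scattering length of 0.05 fm and multiplies it by the Coulombic ratio $502/7\simeq71.7$. With the lattice scattering parameters, this ratio is twice the largest value allowed by the $P_{\rm c}(4380)$ assignment. For central inputs it would place the $\psi(2S)$-$N$ level below the $J/\psi p$ threshold. No monotonic shape avoids this.

Equation (\ref{radius}) gives a further constraint: the central lattice values require $s\ge0.93$ fm for $J=\frac32$ and $s\ge0.89$ fm for $J=\frac12$.
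The dispersive potential of Ref. \cite{APP} has $s=0.74$ fm. When it is tuned to $a=0.30$ fm, it must have $r_{\rm e}\le2.27$ fm, against the lattice value 3.25(12) fm.
An attractive potential of that radius therefore cannot reproduce both scattering parameters. This agrees with the numerical observation of Ref. \cite{Ejima} that a form-factor potential has to be smeared to fit the lattice phase shifts.

\section{Baryo-bottomonium states}
For $2S$ and $1P$ bottomonia, $\mu_\psi/\mu_{\mathcal Q}\simeq0.84$. By Theorem 2, they bind for every attractive shape if
\begin{equation}
\alpha_{\mathcal Q}\ge3.7\,\alpha_\psi .
\end{equation}
Unlike the condition found in Ref. \cite{APP}, this one does not assume that any observed pentaquark is a baryo-charmonium.

To obtain energies, we adopt the bottomonium polarizabilities of Ref. \cite{FSAB} and its normalization, $\int d^3r\,W=8\pi^2M_N/9$. Since $A<a$,
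\begin{equation}
g>\frac{4\pi M_N\mu_{\mathcal Q}\alpha_{\mathcal Q}}{9a}.
\end{equation}
Theorem 1 then gives the last two columns of Table \ref{tab:b}. For these polarizabilities, all the levels exist whatever the monotonic shape.

\begin{table}[htbp]
\centering
\begin{tabular}{cccccc}
\hline\hline
Composition & $\alpha_{\mathcal Q}$ [GeV$^{-3}$] & Ref. \cite{FSAB} & Thm. 3 & M & G\\
\hline
$\Upsilon(2S)\otimes N$ & 23 & 334 & 333 & 64 & 109\\
$\Upsilon(2S)\otimes N$ & 33 & 545 & 544 & 118 & 208\\
$\chi_{\rm b}(1P)\otimes N$ & 14 & 10 & 153 & 22 & 35\\
$\chi_{\rm b}(1P)\otimes N$ & 21 & 116 & 292 & 54 & 91\\
\hline\hline
\end{tabular}
\caption{Binding energies in MeV. The fourth column is the minimum over monotonic potentials with the volume integral and rms radius of a square well with $R=0.875$ fm. The last two columns are lower bounds from the lattice scattering parameters, which imply a longer range.}
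\label{tab:b}
\end{table}

One can also keep the range of Ref. \cite{FSAB}, whose $\psi(2S)$, $\chi_{\rm c}$ and $\Upsilon(2S)$ entries are reproduced by $R=0.875$ fm. By Theorem 3, those $S$-wave ground-state binding energies are optimal lower bounds for all monotonic potentials with the same $A$ and $s$.
For the $\chi_{\rm b}(1P)$ the same well gives 153 and 292 MeV. The values 10 and 116 MeV listed in the arXiv version of Ref. \cite{FSAB} coincide with its $\ell=1$ levels.

The two flavors can be compared for any shape. By the variational principle, $\kappa^2/g$ is the supremum of $\int(Uv^2-v'^2/g)\,dr$ over normalized $v$, so it is nondecreasing in $g$. Hence $B/\alpha_{\mathcal Q}$ is a nondecreasing function of $\mu_{\mathcal Q}\alpha_{\mathcal Q}$. For the $2S$ states,
\begin{equation}
B_{\Upsilon(2S)}\le\frac{\alpha_{\Upsilon(2S)}}{\alpha_{\psi(2S)}}B_{\psi(2S)}
\quad\mbox{if}\quad\frac{\alpha_{\Upsilon(2S)}}{\alpha_{\psi(2S)}}\le0.87 .
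\end{equation}
The Coulombic values of Ref. \cite{FSAB} have a ratio of about 0.1. The deeper hidden-bottom binding reported there arises because the charm polarizability is reduced to fit a scattering length, while the bottom one is not.

\section{Conclusion}
We found the weakest $S$-wave baryo-quarkonium binding that is compatible with a given $J/\psi$-$N$ scattering length and effective range. It is that of a square well among monotonic potentials, and that of a single Gaussian among superpositions of Gaussians.
With lattice input, this gives binding criteria for charmonia and bottomonia, and upper limits on the polarizabilities behind the proposed pentaquark assignments.

The bounds are one-sided, so they do not confirm any assignment. This cannot be avoided with these inputs. A very narrow, nearly critical core hardly changes $a$ and $r_{\rm e}$, yet it binds arbitrarily deeply after rescaling.

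The theorems are exact for the Hamiltonian (\ref{H}). The existence claim for $\psi(2S)$-$N$ also relies on the charmonium model of Sec. \ref{sumrule}.
Higher multipoles, which may be sizable for the $\psi(2S)$, are not included. Neither are the couplings to lower channels, which turn the levels into resonances.
A lattice calculation of the $\psi(2S)$-$N$ or $\Upsilon(2S)$-$N$ interaction would test the factorization on which the picture rests.

\end{document}
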